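\documentclass[letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bulk}{\psi_{\mathrm{bulk}}}
\newcommand{\tail}{\psi_{\mathrm{tail}}}
\newcommand{\eP}{\varepsilon^*_{\mathcal P}}
\newcommand{\eM}{\varepsilon^*_{\mathcal M}}
\DeclareMathOperator{\Poisson}{Poisson}
\DeclareMathOperator{\Multinomial}{Multinomial}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dTV}{d_{TV}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\title{Goodness-of-fit testing for high-dimensional counts in a general norm:\\ local minimax rates and the sup norm obstruction}
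\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study goodness-of-fit testing for Poisson and multinomial counts when separation is measured in a general norm. We determine the local minimax rate, up to constants depending only on the error level, for every null and every norm that embeds in $L_1$. This class contains total variation, all maximum mean discrepancies, and the sliced and tree Wasserstein distances. The rate is a sum of three terms and is always attained by a kernel test. For the Wasserstein distance $W_1$ in any fixed dimension, the same formula holds at every null up to a power of $\log\log n$. We also characterize when testing is easier than estimation. If each category has expected count at least one, testing is polynomially easier at every null unless the norm contains high-dimensional copies of the sup norm.
\end{abstract}

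\section{Introduction}

Checking whether observed counts agree with a hypothesized distribution is one of the oldest tasks in statistics. With many categories, its difficulty depends on the null distribution and on the distance used to measure departures from it. The dependence on the null has been worked out for a few coordinatewise distances, one at a time. Many distances used in practice, such as kernel and transport distances, couple the categories and are not covered by this theory. In this paper the null and the distance both vary.

Let $\|\cdot\|$ be a nonzero seminorm on $\R^p$; for brevity we call it a norm. The first model is
\[
X\sim P_\lambda=\bigotimes_{j=1}^p\Poisson(\lambda_j),\qquad \lambda\in[0,\infty)^p.
\]
Given $\mu\in[0,\infty)^p$, we test $H_0:\lambda=\mu$ against $H_1:\|\lambda-\mu\|\ge\varepsilon$. The risk of a possibly randomized test is its Type I error plus its largest Type II error. Let $\mathcal R_{\mathcal P}(\varepsilon,\mu)$ be the infimum of the risk over all tests.

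The second model is $X\sim\Multinomial(n,q)$ for a probability vector $q$. Here we test $H_0:q=q_0$ against $H_1:\|q-q_0\|\ge\varepsilon$, and write $\mathcal R_{\mathcal M}(\varepsilon,n,q_0)$ for the minimax risk.

\begin{definition}
For $\eta\in(0,1)$, the local minimax separation rates in the two models are
\[
\eP(\mu,\eta)=\inf\{\varepsilon>0:\mathcal R_{\mathcal P}(\varepsilon,\mu)\le\eta\},\qquad
\eM(n,q_0,\eta)=\inf\{\varepsilon>0:\mathcal R_{\mathcal M}(\varepsilon,n,q_0)\le\eta\}.
\]
\end{definition}

We ask how these rates depend on the norm and the null, and for which norms they are smaller than the error of estimating the distribution.

\subsection{Related work}

In total variation, Paninski \cite{paninski} showed that uniformity can be tested with order $\sqrt p/\varepsilon^2$ observations, whereas estimation needs order $p/\varepsilon^2$. Valiant and Valiant \cite{valiant} obtained the first local result, in which the $2/3$-norm of the null appears; see also \cite{balakrishnan,blais,diakonikolas}. Chhor and Carpentier \cite{chhor} found the local rate in $\ell_t$ for $1\le t\le2$. It is the sum of a constant, a bulk term and a tail term. Gains of testing over estimation are also familiar in nonparametric models \cite{ingster}. Gerber and Polyanskiy \cite{gerber} observed that the same square-root relation between the two sample complexities recurs across several classes.

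Our starting point is the work of Kotekal, Chhor and Gao \cite{kotekal}, who found the local rate in sup norm. Their optimal test thresholds the estimation error $\|X-\mu\|_\infty$ itself. For $\mu=(1,\dots,1)$, the testing rate and the estimation error both have order $\log p/\log\log p$, so the usual gain is absent.

Less is known for distances that couple the categories. Kernel tests are widely used \cite{gretton}. For the Wasserstein distance, Do Ba et al.\ \cite{doba} gave worst-case bounds. Deng, Li and Wu \cite{deng} gave nearly instance-optimal bounds for nulls satisfying a doubling condition. For general integral probability metrics, Bun, Desai and Ferreira Pinto \cite{bun} bound the worst-case sample complexity through Rademacher complexity, and show that this bound is nearly tight for some metrics. Abdalla, Paouris and Vershynin \cite{abdalla} study general sets of alternatives in the Gaussian model. To our knowledge, the literature contains no sharp local rate for a general class of norms, and no characterization of the norms in which testing is easier than estimation.

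\subsection{Main contributions}

Say that a norm is \emph{of $L_1$ type} if $\|v\|=\int|\langle f,v\rangle|\,\nu(df)$ for some measure $\nu$ on $\R^p$. This class contains $\ell_t$ for $1\le t\le2$, by the existence of stable laws. It is closed under sums, integrals, and composition with linear maps. It therefore contains every maximum mean discrepancy, the energy and Cram\'er--von Mises distances, $W_1$ on the line or on a tree, sliced $W_1$, and averages of total variation distances between marginals.

The rate is expressed through two families of random vectors. Define
\[
\cK(\mu)=\Big\{K\succeq0:\ \max_jK_{jj}\le1,\ \sum_{j,k}\mu_j\mu_kK_{jk}^2\le1\Big\},\qquad
\cA(\mu)=\Big\{a\in[0,\infty)^p:\ \sum_ja_j\mu_j\le1\Big\}.
\]
For $K\succeq0$ let $G_K=(\mu_jh_j)_{j\le p}$, where $h\sim N(0,K)$. For $a\in[0,\infty)^p$ let $Y_a=(a_jN_j-\mu_j)_{j\le p}$, where the $N_j\sim\Poisson(\mu_j/a_j)$ are independent. Coordinates of $Y_a$ with $a_j=0$ are set to zero.

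\subsubsection{Testing goodness-of-fit in a Poisson model}

Put $b=\max_j\|e_j\|$ and
\begin{equation}\label{rate}
\psi=b+\bulk+\tail,\qquad \bulk=\max_{K\in\cK(\mu)}E\|G_K\|,\qquad \tail=\sup_{a\in\cA(\mu)}E\|Y_a\|.
\end{equation}
Our first main result (Theorem \ref{thm:main}) is that
\[
\eP(\mu,\eta)\asymp\psi\qquad\text{for every null and every norm of $L_1$ type.}
\]
The constants depend on $\eta$ alone.

The second main result concerns all norms. Let
\[
\sigma(\mu)=\sup\Big\{\|v\|:\sum_j v_j^2/\mu_j\le1\Big\},\qquad \cE(\mu)=E_\mu\|X-\mu\|.
\]
The first quantity is the noise level in the worst single direction, and the second is the estimation error. If $\min_j\mu_j\ge1$ and the norm has cotype $r<\infty$, then
\[
\eP(\mu,\eta)\le C\,\sigma(\mu)^{1/r}\,\cE(\mu)^{1-1/r},
\]
where $C$ depends on $\eta$, $r$ and the cotype constant (Theorem \ref{thm:cotype}). By a theorem of Maurey and Pisier, a Banach space has no finite cotype exactly when it contains sup norms of every dimension. So the absence of a gain seen in \cite{kotekal} occurs only in spaces that contain the sup norm (Corollary \ref{cor:dichotomy}).

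\subsubsection{Testing goodness-of-fit in a multinomial model}

Both results carry over once the norm is centered at $q_0$ (Theorem \ref{thm:multinomial}). As a consequence, the square-root gain of testing over estimation holds at every null for every norm of $L_1$ type. We evaluate \eqref{rate} in closed form for all kernel distances and for $W_1$ on the line. For $W_1$ in $\R^d$, we show that \eqref{rate} gives the rate at every null up to a power of $d+\log\log n$ (Theorem \ref{thm:wasserstein}).

\subsection{Notation}

The relations $\lesssim$, $\gtrsim$ and $\asymp$ hide constants that depend at most on $\eta$. In the proofs, $C$ is a universal constant whose value may change. The standard basis is $e_1,\dots,e_p$, and $\circ$ is the entrywise product. We write $|v|_2$ for the Euclidean norm and $\|\cdot\|_F$ for the Frobenius norm. For a real random variable, $\|\xi\|_{L_2}=(E\xi^2)^{1/2}$. The conventions $0/0=0$ and $x/0=\infty$ for $x>0$ are in force. A norm has \emph{cotype} $r\in[2,\infty)$ with constant $C_r$ if
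\[
\Big(\sum_i\|v_i\|^r\Big)^{1/r}\le C_r\,E\Big\|\sum_i\epsilon_iv_i\Big\|
\]
for every finite family $(v_i)$, where the $\epsilon_i$ are independent random signs.

\section{Minimax testing rates in the Poisson model}

\subsection{Upper bound}

For $K\in\cK(\mu)$ let $\tilde K=\sum_{l\ge1}l^{-2}K^{\circ l}$, and define the kernel test
\[
\varphi_K=\one\{T_K>4/\sqrt\eta\},\qquad T_K=(X-\mu)^\top\tilde K(X-\mu)-\sum_j\tilde K_{jj}X_j .
\]
Passing from $K$ to $\tilde K$ ensures that the mean of $T_K$ controls its variance under every alternative. The performance of the best such test is described by the following notion.

\begin{definition}
A random vector $V\in\R^p$ is \emph{dominated by $(K,a)$} if
\[
E[VV^\top]\preceq\Cov(G_K)+\Cov(Y_a)\qquad\text{and}\qquad E|V_j|\le\mu_j\ \text{ for all }j.
\]
Let $\bar\psi$ be the supremum of $E\|V\|$ over all $V$ dominated by some pair in $\cK(\mu)\times\cA(\mu)$. Let $L=\max\{1,\bar\psi/\psi\}$.
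\end{definition}

\begin{theorem}\label{thm:upper}
For each $\eta\in(0,1)$ there is a constant $C_\eta$ with the following property. For every norm and every $\mu$, there is a $K\in\cK(\mu)$ such that $\varphi_K$ has risk at most $\eta$ at separation $C_\eta(b+\bar\psi)$. In particular, $\eP(\mu,\eta)\lesssim L\psi$.
\end{theorem}

The proof is by convex duality. If a random perturbation of $\mu$ escapes every kernel in $\cK(\mu)$, then its second moment matrix is bounded by a sum of two pieces. One comes from $\cK(\mu)$ and the other from $\cA(\mu)$. Thus $\cK(\mu)$ indexes both the tests and the hard priors.

\subsection{Lower bound}

\begin{theorem}\label{thm:lower}
For every norm and every $\mu$, we have $\eP(\mu,\eta)\gtrsim\psi/\sqrt{\log(eL)}$.
\end{theorem}

Each term of \eqref{rate} has its own prior. The term $b$ comes from adding a small constant to one rate. The term $\tail$ comes from $\lambda=\mu+cY_a$, which gathers part of the mass into atoms that are rarely observed twice. This is a version of the sparse prior of \cite{chhor}. The term $\bulk$ comes from $\lambda=\mu+cG_K$, truncated so that the rates stay nonnegative. Its coordinates are dependent, with correlations adapted to the norm.

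\subsection{Matching the two bounds}

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If the norm is of $L_1$ type, then $L\le11$ for every $\mu$. Hence $\eP(\mu,\eta)\asymp\psi$.
\item If the norm has cotype $2$ and $\min_j\mu_j\ge1$, then $L\le2C_2$ and
\[
\bulk/\sqrt{\log(2eC_2)}\lesssim\eP(\mu,\eta)\lesssim C_2\,\bulk .
\]
\end{enumerate}
\end{theorem}

Part (ii) applies, for example, to the nuclear norm of a two-way table.

As an illustration of (i), take the $\ell_1$ norm. Only the diagonal of $K$ affects $E\|G_K\|_1$. With $v_j=\mu_j\sqrt{K_{jj}}$ we get
\begin{equation}\label{eq:tv}
\bulk\asymp\max\Big\{\sum_jv_j:\ 0\le v_j\le\mu_j,\ \sum_jv_j^4/\mu_j^2\le1\Big\}.
\end{equation}
The feasible choice $v_j=\min\{\mu_j,\sqrt{a_j\mu_j}\}$ shows that $\tail\lesssim\bulk$. The maximizer in \eqref{eq:tv} has the form $v_j=\min\{\mu_j,c\mu_j^{2/3}\}$, which recovers the $2/3$-norm of \cite{valiant}.

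For a general norm of $L_1$ type, the rate is controlled by the estimation error in a larger experiment.

\begin{corollary}\label{cor:sqrt}
If the norm is of $L_1$ type, then for every $\mu$ and every $M\ge1$,
\[
\psi\lesssim\sqrt M\,\sigma(\mu)+Mb+\cE(M\mu)/M .
\]
\end{corollary}

\subsection{The sup norm obstruction}

Formula \eqref{rate} cannot hold for all norms. In sup norm with $\mu=(1,\dots,1)$ we have $\psi\asymp1$, while the rate is $\log p/\log\log p$. A polynomial gain over estimation, however, holds far beyond $L_1$ type.

\begin{theorem}\label{thm:cotype}
If the norm has cotype $r$ and $\min_j\mu_j\ge1$, then
\[
\eP(\mu,\eta)\lesssim r\,C_r^2\;\sigma(\mu)^{1/r}\,\cE(\mu)^{1-1/r}.
\]
\end{theorem}

For $r=2$ the exponent is sharp, as the $\ell_1$ norm with equal rates shows. The test is not quadratic. We randomize the counts into a vector $W$ and threshold $\max_{\pm}\|W\pm\theta_1\pm\dots\pm\theta_i\|$. Each $\theta_i$ is an alternative on which the previous statistic fails, and finite cotype forces this procedure to stop.

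A Banach space $\mathbb B$ and feature vectors $x_1,\dots,x_p\in\mathbb B$ define the norm $\|v\|=\|\sum_jv_jx_j\|_{\mathbb B}$. Say that $\mathbb B$ \emph{contains the sup norm} if, for every $p$, the features can be chosen so that $\|v\|_\infty\le\|v\|\le2\|v\|_\infty$.

\begin{corollary}\label{cor:dichotomy}
Fix $\eta\in(0,1)$ and a Banach space $\mathbb B$. Consider all $p$, all choices of features, and all nulls with $\min_j\mu_j\ge1$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\mathbb B$ does not contain the sup norm.
\item There are $\alpha>0$ and $A<\infty$ such that $\eP\le A\,\sigma^\alpha\cE^{1-\alpha}$ in every such problem.
\item $\eP/\cE\to0$ along every sequence of such problems with $\sigma/\cE\to0$.
\end{enumerate}
\end{corollary}

\begin{proof}
A Banach space that does not contain the sup norm has finite cotype \cite{maureypisier}. So (i) implies (ii) by Theorem \ref{thm:cotype}. Clearly (ii) implies (iii). If (i) fails, take features as in the definition and $\mu=(1,\dots,1)$. Then $\sigma\le2$, while $\eP\asymp\log p/\log\log p\asymp\cE$ by \cite[Section 1.2.1]{kotekal}. So (iii) fails.
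\end{proof}

\section{Minimax testing rates in the multinomial model}

Only vectors with zero sum enter the multinomial problem. We may therefore replace $\|v\|$ by the centered norm $\|v-(\sum_jv_j)q_0\|$, and we do so throughout this section. Centering preserves $L_1$ type and cotype. All Poisson quantities are computed for the centered norm at $\mu=nq_0$.

\subsection{Upper and lower bounds}

\begin{proposition}\label{prop:reduction}
For every norm, $\ \eP\big(nq_0,\tfrac{1+\eta}2\big)\lesssim n\,\eM(n,q_0,\eta)\lesssim\eP\big(nq_0,\tfrac\eta2\big)$.
\end{proposition}

Let $\hat q_N$ be the empirical distribution of $N$ draws from $q_0$, and let $\sigma_0=\sigma(q_0)$.

\begin{theorem}\label{thm:multinomial}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If the norm is of $L_1$ type, then $\eM(n,q_0,\eta)\asymp\psi/n$ for all $n$ and $q_0$.
\item Suppose the norm is of $L_1$ type and $E\|\hat q_N-q_0\|\le\varepsilon$. Put $n_0=\sigma_0^2/\varepsilon^2+b/\varepsilon$. Then $\eM(n,q_0,\eta)\lesssim\varepsilon$ whenever $n\ge\max\{n_0,\sqrt{n_0N}\}$.
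\item If the norm has cotype $r$ and $\min_jq_0(j)\ge1/n$, then
\[
\eM(n,q_0,\eta)\lesssim rC_r^2\,(\sigma_0/\sqrt n)^{1/r}\,(E\|\hat q_n-q_0\|)^{1-1/r}.
\]
\end{enumerate}
\end{theorem}

If the distance is a supremum over test functions bounded by one, then $\sigma_0\le1$ and $b\le2$. Part (ii) then says that if $N$ observations suffice to estimate $q_0$ to accuracy $\varepsilon\le1$, order $\sqrt N/\varepsilon+1/\varepsilon^2$ observations suffice to test it at separation of order $\varepsilon$.

\subsection{Kernel distances}

For a positive semidefinite kernel $\kappa$ on the categories, the maximum mean discrepancy is $\|v\|=(v^\top\kappa v)^{1/2}$. Let $\bar\kappa_{jk}=(e_j-q_0)^\top\kappa\,(e_k-q_0)$.

\begin{corollary}\label{cor:mmd}
For every kernel and every null,
\[
\eM(n,q_0,\eta)\asymp\frac{\max_j\sqrt{\bar\kappa_{jj}}}{n}+\frac1{\sqrt n}\Big(\sum_{j,k}q_0(j)q_0(k)\,\bar\kappa_{jk}^2\Big)^{1/4}.
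\]
\end{corollary}

\subsection{Wasserstein distance}

Now let the categories be the points of a metric space of diameter $D$. The centered norm for $W_1$ is
\[
\|v\|=\max\{\langle\phi,v\rangle:\ \phi\text{ is $1$-Lipschitz},\ \langle\phi,q_0\rangle=0\},
\]
and $D/2\le b\le D$. On the real line, let $F_0$ be the distribution function of $q_0$ and let $m(x)=\min\{F_0(x),1-F_0(x)\}$. Let $\ell_k$ be the length of $I_k=\{x:2^{-k-1}<m(x)\le2^{-k}\}$.

\begin{corollary}\label{cor:line}
For $W_1$ on the line and every null,
\[
\eM(n,q_0,\eta)\asymp\frac Dn+\frac1{\sqrt n}\Big(\sum_{1\le k\le\log_2n}\big(2^{-k/2}\ell_k\big)^{4/3}\Big)^{3/4}.
\]
\end{corollary}

Already in the plane, $W_1$ does not embed in $L_1$ with bounded distortion \cite{naor}. Formula \eqref{rate} nevertheless remains almost exact. A metric space has doubling dimension at most $d\ge1$ if every ball is covered by $2^d$ balls of half the radius. Subsets of $\R^k$ have doubling dimension $O(k)$.

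\begin{theorem}\label{thm:wasserstein}
Consider $W_1$ on a space of doubling dimension at most $d$, and put $L_n=d+\log\log(8n)$. Then $L\lesssim L_n$ for every $q_0$. Consequently
\[
\frac{\psi}{n\sqrt{\log(eL_n)}}\lesssim\eM(n,q_0,\eta)\lesssim\frac{L_n\,\psi}{n}.
\]
\end{theorem}

No regularity of the null is assumed, and $L_n$ does not depend on the number of categories.

\section{Discussion}

\subsection{Norms that are not of $L_1$ type}

Theorem \ref{thm:cotype} is an upper bound. For $r>2$ it does not identify the local rate, and we do not know the best exponent. Some condition on the counts is needed in that theorem. In $\ell_1$ with $\mu_j=n/p$ and $p\ge n^2$, formula \eqref{eq:tv} gives $\eP\asymp\cE\asymp n$, although $\sigma=\sqrt n$. For such sparse nulls the gain over estimation shows in the sample size instead, as in Theorem \ref{thm:multinomial}(ii).

\subsection{The iterated logarithm for the Wasserstein distance}

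We do not know whether the factor $\log\log n$ in Theorem \ref{thm:wasserstein} is needed in $\R^d$. It comes from a union bound over $\log n$ spatial scales. Removing it from our comparison inequality would show that the $W_1$ norm on $\R^d$ has cotype $2$. Whether this norm has finite cotype in the plane is a question of Bourgain (see \cite{andoni}), which to our knowledge is open.

\section{Proofs for results in the Poisson model}

The standard facts (A1)--(A5) are stated in Appendix \ref{app}. Throughout, $\delta=\lambda-\mu$.

\subsection{Upper bound}

\begin{lemma}\label{lem:kernel}
There is a $D_\eta\ge1$ such that, for every $K\in\cK(\mu)$, the test $\varphi_K$ has Type I error at most $\eta/2$, and Type II error at most $\eta/2$ whenever $\delta^\top K\delta\ge D_\eta$.
\end{lemma}

\begin{proof}
Since $|K_{jk}|\le1$, we have $|\tilde K_{jk}|\le2|K_{jk}|$. Entrywise powers of $K$ are positive semidefinite, and $\sum_{0<i<l}i^{-2}(l-i)^{-2}\le16\,l^{-2}$. Hence $K\preceq\tilde K$ and $\tilde K^{\circ2}\preceq16\tilde K$.

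Put $Q=\delta^\top\tilde K\delta$ and $\xi=X-\lambda$. Then
\[
T_K=Q+2\langle\tilde K\delta,\xi\rangle+2\sum_{j<k}\tilde K_{jk}\xi_j\xi_k+\sum_j\tilde K_{jj}(\xi_j^2-X_j).
\]
The variables $\xi_j$, $\xi_j\xi_k$ and $\xi_j^2-X_j$ are centered and uncorrelated, with variances $\lambda_j$, $\lambda_j\lambda_k$ and $2\lambda_j^2$. Write $\tilde K_{jk}=\langle u_j,u_k\rangle$, and set $M=\sum_j\lambda_ju_ju_j^\top$ and $w=\sum_j\delta_ju_j$. Then $|w|_2^2=Q$ and
\[
E_\lambda T_K=Q,\qquad \Var_\lambda T_K=4w^\top Mw+2\|M\|_F^2 .
\]
Moreover,
\[
\|M\|_F=(\lambda^\top\tilde K^{\circ2}\lambda)^{1/2}\le(\mu^\top\tilde K^{\circ2}\mu)^{1/2}+(\delta^\top\tilde K^{\circ2}\delta)^{1/2}\le2+4\sqrt Q .
\]
So the variance is at most $8$ under the null, and at most $C(1+Q)^{3/2}$ in general. Since $Q\ge\delta^\top K\delta$, Chebyshev's inequality gives both claims.
\end{proof}

\begin{lemma}\label{lem:split}
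Let $\delta$ be a finitely supported random vector with $\delta_j\ge-\mu_j$ for all $j$, and let $Q\ge1$. If $E[\delta^\top K\delta]\le Q$ for all $K\in\cK(\mu)$, then $E\|\delta\|\le3Q(b+\bar\psi)$.
\end{lemma}

\begin{proof}
Let $A=\{j:E\delta_j\ge\mu_j\}$ and $s=\sum_{j\in A}E\delta_j$. Since $\sum_{j\in A}\mu_j\le s$, the matrix $\one_A\one_A^\top/\max\{1,s\}$ lies in $\cK(\mu)$. Jensen's inequality gives $s^2\le Q\max\{1,s\}$, so $s\le Q$. As $|\delta_j|\le\delta_j+2\mu_j$, we obtain $E\|\delta\circ\one_A\|\le3Qb$.

For $j\notin A$ we have $\mu_j>0$ and $E|\delta_j|\le3\mu_j$. In the rest of the proof, vectors and matrices are indexed by $A^c$ and extended by zero. Let $S_{jk}=E[\delta_j\delta_k]/(Q\sqrt{\mu_j\mu_k})$. Choose $a$ with nonnegative entries to minimize the coercive function
\[
\sum_ja_j\mu_j+\tfrac12\big\|(S-\diag a)_+\big\|_F^2,
\]
where $M_+$ denotes the positive part of a symmetric matrix $M$. Put $\Sigma=(S-\diag a)_+$.

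The function $\frac12\|M_+\|_F^2$ is half the squared distance to the negative semidefinite cone, so its gradient is $M_+$. The optimality conditions therefore say that $\Sigma_{jj}\le\mu_j$, with equality when $a_j>0$. Consequently
\[
\langle\Sigma,S\rangle=\langle\Sigma,S-\diag a\rangle+\sum_ja_j\Sigma_{jj}=\|\Sigma\|_F^2+\sum_ja_j\mu_j .
\]
Let $K_{jk}=\Sigma_{jk}/\sqrt{\mu_j\mu_k}$. Then $K/\max\{1,\|\Sigma\|_F\}\in\cK(\mu)$, and the hypothesis gives $\langle\Sigma,S\rangle\le\max\{1,\|\Sigma\|_F\}$. Comparing with the last display, we find $\|\Sigma\|_F\le1$ and $\sum_ja_j\mu_j\le1$. That is, $K\in\cK(\mu)$ and $a\in\cA(\mu)$.

Finally, $S\preceq\Sigma+\diag a$ and $\Cov(Y_a)=\diag(a_j\mu_j)$. So $\delta\circ\one_{A^c}/(3\sqrt Q)$ is dominated by $(K,a)$, and its expected norm is at most $\bar\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $\varepsilon=4D_\eta(b+\bar\psi)$, and take finitely many alternatives with $\|\delta\|\ge\varepsilon$. By Lemma \ref{lem:split}, every distribution on them satisfies $\max_{K\in\cK(\mu)}E[\delta^\top K\delta]>D_\eta$. The set $\cK(\mu)$ is convex and compact. By the minimax theorem, a single $K$ satisfies $\delta^\top K\delta\ge D_\eta$ for all the chosen alternatives. By compactness, a single $K$ does so for all alternatives. Now apply Lemma \ref{lem:kernel}.
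\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
For a prior $\pi$ on $\lambda$ with mixture $P_\pi$,
\[
\mathcal R_{\mathcal P}(\varepsilon,\mu)\ge1-\dTV(P_\pi,P_\mu)-\pi\{\|\delta\|<\varepsilon\}.
\]
So $\eP\ge\varepsilon$ if both subtracted terms are at most $(1-\eta)/4$. Below, $c\in(0,1/4]$ is small and $A$ is large, both depending only on $\eta$.

\emph{Two-point priors.} The choice $\delta=ce_j$ gives total variation at most $c$, so $\eP\gtrsim b$. Next let
\[
s=\max\Big\{\|v\|:\ |v_j|\le\mu_j\text{ for all }j,\ \sum_jv_j^2/\mu_j\le1\Big\}.
\]
For a maximizer $v$, the choice $\delta=cv$ gives $\chi^2$ divergence at most $e^{c^2}-1$. So $\eP\gtrsim s$.

\emph{The tail prior.} Let $a\in\cA(\mu)$ and $\delta=cY_a$. The rates $\lambda_j$ are independent and nonnegative, with means $\mu_j$. For every set $B$, the function $t\mapsto P\{\Poisson(t)\in B\}$ has second derivative bounded by $2$ in absolute value. Taylor's formula and subadditivity of total variation over products give
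\[
\dTV(P_\pi,P_\mu)\le\sum_j\Var(\lambda_j)=c^2\sum_ja_j\mu_j\le c^2 .
\]
By (A1), $\Var\|Y_a\|\le b^2\sum_ja_j\mu_j\le b^2$. If $E\|Y_a\|\ge Ab$, Chebyshev's inequality gives $\eP\ge cE\|Y_a\|/2$. Otherwise $\eP\gtrsim b\gtrsim E\|Y_a\|$. Hence $\eP\gtrsim\tail$.

\emph{The bulk prior.} By the previous steps, we may assume $\bulk\ge\psi/3$ and $\bulk\ge As$. Let $K$ attain $\bulk$, and write $h=K^{1/2}g$ with $g$ standard Gaussian. Put $\ell=\sqrt{8\log(12L)}$ and let $\tau$ be the projection of $\R$ onto $[-\ell,\ell]$, applied entrywise. Define
\[
\delta=(c/\ell)\,\mu\circ\tau(h).
\]
The resulting rates are nonnegative.

We first check the separation. The remainder $R=h-\tau(h)$ is centered. Since $K_{jj}\le1$, the Cauchy--Schwarz inequality gives
\[
\|R_j\|_{L_2}\le2e^{-\ell^2/8}\sqrt{K_{jj}}=\sqrt{K_{jj}}/(6L).
\]
By (A4), $|E[R_jR_k]|\le|K_{jk}|/(6L)^2$. So $K'=\Cov(6LR)$ lies in $\cK(\mu)$, and $6L\,\mu\circ R$ is dominated by $(K',0)$. It follows that
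\[
E\|\mu\circ R\|\le\frac{\bar\psi}{6L}\le\frac\psi6\le\frac{\bulk}2,\qquad\text{and so}\qquad E\|\mu\circ\tau(h)\|\ge\frac{\bulk}2 .
\]
If $g$ moves by Euclidean distance $t$, then $\mu\circ\tau(h)$ changes by a vector $v$ with $|v_j|\le t\mu_j$ and $\sum_jv_j^2/\mu_j\le t^2$. These two bounds follow from the two constraints defining $\cK(\mu)$. Hence $\|\mu\circ\tau(h)\|$ is an $s$-Lipschitz function of $g$. By (A1) and Chebyshev's inequality, $\|\delta\|\ge c\,\bulk/(4\ell)$ with probability at least $1-16/A^2$.

We next bound the divergence. Let $h',\tilde h,\tilde h'$ be independent copies of $h$, and put $t=c^2/\ell^2$. The usual second moment identity reads
\[
1+\chi^2(P_\pi\,\|\,P_\mu)=E\exp\Big(t\sum_j\mu_j\tau(h_j)\tau(h_j')\Big).
\]
Apply (A3) in $h$ and then in $h'$. Both conditional means vanish because $\tau$ is odd. This gives
\[
1+\chi^2(P_\pi\,\|\,P_\mu)\le E\exp\Big(\frac{\pi^2t}4\sum_j\mu_jd_j\tilde h_j\tilde h_j'\Big),\qquad d_j=\tau'(h_j)\tau'(h_j')\in\{0,1\}.
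\]
Given $d$, the sum is a bilinear form in two independent standard Gaussian vectors, with matrix $B=K^{1/2}\diag(\mu_jd_j)K^{1/2}$. We have $\|B\|_F^2=\sum_{j,k}\mu_j\mu_kd_jd_kK_{jk}^2\le1$. So the conditional expectation equals
\[
\det(I-\pi^4t^2B^2/16)^{-1/2}\le(1-\pi^4c^4/16)^{-1/2}.
\]
For small $c$ the total variation is at most $(1-\eta)/4$. Thus $\eP\gtrsim\bulk/\ell$.
\end{proof}

\subsection{Matching the two bounds}

The scalar estimate \eqref{eq:scalar} below is a form of the first moment bound of Marcus and Rosi\'nski \cite{marcus}. We include a short proof.

\begin{lemma}\label{lem:compare}
Let the norm be of $L_1$ type, let $K\in\cK(\mu)$, and let $a\in[0,\infty)^p$ be arbitrary. If $V$ is dominated by $(K,a)$, then $E\|V\|\le2E\|G_K\|+11E\|Y_a\|$.
\end{lemma}

\begin{proof}
By Fubini's theorem it suffices to treat $\|v\|=|\langle f,v\rangle|$. Let $y=\langle f,Y_a\rangle$ and $M=E|y|$. We claim that there is a set $J$ with
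\begin{equation}\label{eq:scalar}
\sum_{j\notin J}a_j\mu_jf_j^2\le8M^2,\qquad\sum_{j\in J}\mu_j|f_j|\le4M .
\end{equation}
If $M=0$, take $J=\emptyset$. Otherwise let $\tau$ be the projection onto $[-4M,4M]$. By (A2),
\[
4M^2\ge E[y\,\tau(y)]=\sum_j\mu_jf_j\,E[\tau(y+a_jf_j)-\tau(y)]\ge\frac12\sum_j\mu_j|f_j|\min\{a_j|f_j|,2M\}.
\]
The last step uses that $\tau$ is nondecreasing and $P\{|y|\le2M\}\ge1/2$. So $J=\{j:a_j|f_j|>2M\}$ satisfies \eqref{eq:scalar}.

Let $f'=f\circ\one_{J^c}$. Domination and \eqref{eq:scalar} give
\[
E|\langle f,V\rangle|\le4M+\|\langle f',V\rangle\|_{L_2}\le4M+\|\langle f',G_K\rangle\|_{L_2}+\sqrt8\,M .
\]
Since $K_{jj}\le1$, we also have $\|\langle f',G_K\rangle\|_{L_2}\le\|\langle f,G_K\rangle\|_{L_2}+4M=\sqrt{\pi/2}\,E|\langle f,G_K\rangle|+4M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from Lemma \ref{lem:compare} and Theorems \ref{thm:upper} and \ref{thm:lower}.

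For (ii), let $V$ be dominated by $(K,a)\in\cK(\mu)\times\cA(\mu)$. Because $\mu_j\ge1$, the matrix $K'=\diag(a_j/\mu_j)$ lies in $\cK(\mu)$, and $\Cov(Y_a)=\Cov(G_{K'})$. Let $G$ be centered Gaussian with covariance $E[VV^\top]$. By Jensen's inequality, $E\|G\|\le E\|G_K\|+E\|G_{K'}\|\le2\bulk$. For independent copies $V_i$ of $V$, cotype $2$ and the central limit theorem give
\[
E\|V\|\le E\Big(\frac1N\sum_{i\le N}\|V_i\|^2\Big)^{1/2}\le C_2\,E\Big\|\frac1{\sqrt N}\sum_{i\le N}\epsilon_iV_i\Big\|\longrightarrow C_2\,E\|G\| .
\]
So $\bar\psi\le2C_2\bulk$. The kernels $e_je_j^\top/\mu_j$ show that $b\lesssim\bulk$. Theorems \ref{thm:upper} and \ref{thm:lower} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sqrt}]
Let $a^*$ have all entries equal to $1/M$, so that $E\|Y_{a^*}\|=\cE(M\mu)/M$.

Fix $K\in\cK(\mu)$. Split $\Sigma=(\sqrt{\mu_j\mu_k}K_{jk})$ spectrally as $\Sigma_1+\Sigma_2$, where $\Sigma_1$ carries the eigenvalues above $1/M$. This splits $G_K$ into independent Gaussian vectors $G_1+G_2$. Since $\operatorname{tr}\Sigma_1\le M\|\Sigma\|_F^2\le M$, we have $E\|G_1\|\le\sqrt M\sigma(\mu)$. The vector $G_2$ is dominated by $(0,a^*)$, so $E\|G_2\|\le11E\|Y_{a^*}\|$ by Lemma \ref{lem:compare}.

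Fix $a\in\cA(\mu)$ and let $J=\{j:a_j>1/M\}$. Then $\sum_{j\in J}\mu_j\le M$, so $E\|Y_a\circ\one_J\|\le2Mb$. The vector $\frac12Y_a\circ\one_{J^c}$ is dominated by $(0,a^*)$, and Lemma \ref{lem:compare} applies again.
\end{proof}

\subsection{The sup norm obstruction}

Lowering a Poisson rate also lowers the noise, and this can hide the signal from a convex statistic. We first remove this effect by randomization. Fix a small universal constant $\beta>0$. Let $\zeta$ have the Laplace density $\frac\beta2e^{-\beta|w|}$, and let $N,N'\sim\Poisson(1)$, all independent. Put $Z=N-N'+\zeta$, which is symmetric.

\begin{lemma}\label{lem:channel}
There is a Markov kernel from the nonnegative integers to $\R$ with the following properties. Let $W$ be its output when the input is $\Poisson(1+\theta)$, where $\theta\ge-1$. If $\theta=0$, then $W$ has the law of $Z$. In general, $W$ can be coupled with a variable $U$ of mean $\theta$ such that:
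\begin{enumerate}[label=(\roman*)]
\item $E[\phi(W)\mid U=u]\ge E\phi(u+Z)$ for every convex Lipschitz $\phi:\R\to\R$;
\item given $U$, the density of $W$ is within a factor $C$ of a translate of the density of $\zeta$;
\item $U=\theta$ if $\theta\le3$, and $|U-V|\le3$ for some $V\sim\Poisson(\theta)$ if $\theta>3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ and $\omega$ be the densities of $\zeta-N'$ and $Z$. Their logarithms are $\beta$-Lipschitz, and for small $\beta$ both lie within a factor $2$ of the density of $\zeta$. The function $\chi(w)=\omega(w-1)-\omega(w)+\omega'(w)$ has integral zero and satisfies $|\chi|\le3\beta\omega$. On input $k$, draw $W$ from the density
\[
g(w-k)+e\,\chi(w)\big(\one\{k=0\}-\one\{k=1\}\big).
\]
For small $\beta$ this lies within a factor $2$ of $g(w-k)$, so it is a probability density. Averaging over $k\sim\Poisson(1+\theta)$ shows that $W$ has density
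\begin{equation}\label{eq:density}
\omega_\theta=e^{-\theta}\Big[(1+\theta)\,\omega-\theta\,\omega'+\sum_{l\ge2}\frac{\theta^l}{l!}\,\omega(\cdot-l)\Big].
\end{equation}
This density has mean $\theta$, and $\omega_0=\omega$.

For convex Lipschitz $\phi$ put $F(x)=E\phi(x+Z)$. Then $F'(0)=-\int\phi\,\omega'$ and $F''(x)=\int\omega(w-x)\,\phi''(dw)$. Unless $\phi$ is affine, $\log F''$ is therefore $\beta$-Lipschitz. Our couplings will satisfy $E[W\mid U]=U$. So in proving (i) we may add an affine function to $\phi$ and rescale it, and assume $F(0)=F'(0)=0$ and $F''(0)=2$. Then
\begin{equation}\label{eq:F}
e^{-\beta|x|}x^2\le F(x)\le e^{\beta|x|}x^2 .
\end{equation}

\emph{Case 1: $-1\le\theta\le3$.} Take $U=\theta$. Property (ii) holds because $Ee^{\beta k}$ and $Ee^{-\beta k}$ are bounded above and below by universal constants. By \eqref{eq:density}, $E\phi(W)=e^{-\theta}\sum_{l\ge2}\theta^lF(l)/l!$. If $F(l)$ is replaced by $l^2$, this expression equals
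\[
\theta^2+\theta(1-e^{-\theta})\ge1.3\,\theta^2 .
\]
By \eqref{eq:F}, the replacement changes it by at most $C\beta\theta^2$. Since $F(\theta)\le e^{3\beta}\theta^2$, property (i) holds for small $\beta$.

\emph{Case 2: $\theta>3$.} Now $\theta^3/6\ge\theta$. So \eqref{eq:density} is a mixture of the densities $\omega(\cdot-l)$, $l\ge2$, and of
\[
\omega^*=\frac{(1+\theta)\,\omega-\theta\,\omega'+\theta\,\omega(\cdot-3)}{1+2\theta}.
\]
The density $\omega^*$ is within a factor $2$ of $\omega$ and has mean $u=4\theta/(1+2\theta)<2$. Let $U$ be the mean of the selected component. The weight of $\omega^*$ is the $\Poisson(\theta)$ mass of $\{0,1\}$ plus part of the mass of $\{3\}$. This gives (ii) and (iii). Property (i) is an equality for the components $\omega(\cdot-l)$. For $\omega^*$ and small $\beta$, \eqref{eq:F} gives
\[
\int\phi\,\omega^*=\frac u4F(3)\ge\frac98e^{-3\beta}u^2\ge F(u).\qedhere
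\]
\end{proof}

From now on $Z$ denotes a vector of independent copies of the variable above.

\begin{lemma}\label{lem:convex}
Let $X_j\sim\Poisson(1+\theta_j)$ be independent, and let $W$ be obtained by applying the kernel to each coordinate. Let $\phi$ be convex and $s$-Lipschitz for the Euclidean norm, and put $\Phi(v)=E\phi(v+Z)$. Then $\Var\phi(v+Z)\le Cs^2$ for every $v$, and
\[
P\{\phi(W)\ge\Phi(\theta)-Cs\}\ge1/64 .
\]
\end{lemma}

\begin{proof}
The variance bound is (A1). Condition on the vector $U$ from Lemma \ref{lem:channel}. Applying (i) one coordinate at a time gives $E[\phi(W)\mid U]\ge\Phi(U)$. By (ii) and (A1), the conditional variance is at most $Cs^2$. So $\phi(W)\ge\Phi(U)-Cs$ with conditional probability at least $1/2$.

Let $f$ be a subgradient of $\Phi$ at $\theta$, so that $|f|_2\le s$. Then
\[
\Phi(U)-\Phi(\theta)\ge\sum_{j:\theta_j>3}f_j(V_j-\theta_j)+\sum_{j:\theta_j>3}f_j(U_j-V_j).
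\]
The first sum is nonnegative with probability at least $1/16$, by (A5). The second is centered with variance at most $9s^2$, so it is below $-20s$ with probability less than $1/32$. Hence $\Phi(U)\ge\Phi(\theta)-20s$ with probability at least $1/32$.
\end{proof}

The next lemma builds the statistic. The use of maxima over signs to detect copies of the sup norm goes back to James \cite{james}.

\begin{lemma}\label{lem:greedy}
Suppose the norm has cotype $r$ and $\|v\|\le s|v|_2$ for all $v$. Let $A>0$, let $m\ge1$ be an integer, and suppose
\[
\varepsilon>C_r\,m^{-1/r}\big(E\|Z\|+m(A+C)s\big).
\]
Then there is a convex $s$-Lipschitz $\phi$ such that $E\phi(\theta+Z)>E\phi(Z)+As$ whenever $\|\theta\|\ge\varepsilon$.
\end{lemma}

\begin{proof}
Suppose not. Start from $\phi_0=\|\cdot\|$. Given an even, convex, $s$-Lipschitz function $\phi_{i-1}$, choose a vector $\theta_i$ with $\|\theta_i\|\ge\varepsilon$ and $E\phi_{i-1}(\theta_i+Z)\le E\phi_{i-1}(Z)+As$. Define
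\[
\phi_i(z)=\max\{\phi_{i-1}(z+\theta_i),\ \phi_{i-1}(z-\theta_i)\}.
\]
This function is again even, convex and $s$-Lipschitz. Since $Z$ is symmetric, the two variables $\phi_{i-1}(Z\pm\theta_i)$ have the same mean. Each has variance at most $Cs^2$. Hence $E\phi_i(Z)\le E\phi_{i-1}(Z)+(A+C)s$. After $m$ steps, cotype and Jensen's inequality give
\[
\frac{m^{1/r}\varepsilon}{C_r}\le\max_\pm\|\pm\theta_1\pm\dots\pm\theta_m\|=\phi_m(0)\le E\phi_m(Z)\le E\|Z\|+m(A+C)s .
\]
This contradicts the assumption on $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cotype}]
Write $\sigma=\sigma(\mu)$ and $\cE=\cE(\mu)$. By duality there is an $f$ with $|\langle f,\cdot\rangle|\le\|\cdot\|$ and $\sum_j\mu_jf_j^2=\sigma^2$. So $\cE\ge\sigma/2$ by (A5).

\emph{Step 1: reduction to unit rates.} Let $k=\lceil64\log(2/\eta)\rceil$ and $n_j=\lceil\mu_j\rceil\le2\mu_j$. Assign each observation in category $j$ uniformly at random to one of $k$ batches and one of $n_j$ subcategories $(j,i)$. In every batch, add an independent $\Poisson(1-\mu_j/(kn_j))$ count to each subcategory $(j,i)$. The batches are independent, and each has rates $1+\theta$ with $\theta_{(j,i)}=\delta_j/(kn_j)$.

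Give a vector indexed by subcategories the norm of its vector of category totals. This norm has cotype $r$ with the same constant, and $\|\theta\|=\|\delta\|/k$. By the Cauchy--Schwarz inequality, $\|v\|\le s|v|_2$ with $s=\sqrt2\sigma$.

\emph{Step 2: the size of $Z=N-N'+\zeta$.} The function $\cE$ is nondecreasing in the rates and subadditive. So $E\|N-\one\|\le\cE(2\mu)\le2\cE$, and $E\|N-N'\|\le4\cE$. By Jensen's inequality, a vector $\epsilon$ of random signs satisfies $E\|\epsilon\|\le C\,E\|N-N'\|\le C\cE$.

Let $R(t)=E\|\epsilon\circ\one_J\|$, where $J$ contains each coordinate independently with probability $t$. The function $R$ is nondecreasing. Partition the coordinates at random into $M$ classes and apply cotype to the $M$ pieces of $\epsilon$. This gives $M^{1/r}R(1/M)\le C_rE\|\epsilon\|$. Therefore
\[
E\|\zeta\|\le\int_0^\infty R(e^{-\beta t})\,dt\le C_r\,E\|\epsilon\|\int_0^\infty2e^{-\beta t/r}\,dt .
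\]
Altogether $E\|Z\|\le CrC_r\cE$.

\emph{Step 3: the test.} Take $A$ large, depending only on $\eta$, and $m=\lceil rC_r\cE/\sigma\rceil\le2rC_r\cE/\sigma$. Lemma \ref{lem:greedy} provides a function $\phi$ for some $\varepsilon\lesssim rC_r^2\sigma^{1/r}\cE^{1-1/r}$. Reject the null if $\phi(W)>E\phi(Z)+As/2$ in at least one batch. By Lemma \ref{lem:convex} and Chebyshev's inequality, the Type I error is at most $Ck/A^2\le\eta/2$. If $\|\delta\|\ge k\varepsilon$, then each batch rejects with probability at least $1/64$. The Type II error is then at most $e^{-k/64}\le\eta/2$.
\end{proof}

\section{Proofs for results in the multinomial model}

\subsection{Upper and lower bounds}

\begin{proof}[Proof of Proposition \ref{prop:reduction}]
Counts can be turned into a list of observations by ordering them at random.

For the second inequality, start from $n$ draws from $q$. Let $c=\eta/4$ and $N\sim\Poisson(cn)$. Keep the first $\min\{N,n\}$ draws, and add independent Poisson counts with rates $(1-c)\mu$. Since $P\{N>n\}\le c$, the result is within total variation $c$ of $P_\lambda$ with $\lambda-\mu=cn(q-q_0)$. So a Poisson test with risk $\eta/2$ at separation $\varepsilon$ yields a multinomial test with risk $\eta$ at separation $\varepsilon/(cn)$.

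For the first inequality, start from $X\sim P_\lambda$. Let $m=\sum_j\lambda_j$ and let $A\ge2$. Reject if $\sum_jX_j>An$. Also add independent Poisson counts with rates $A\mu$ to $X$, select $n$ of the pooled observations at random, and reject if the multinomial test rejects on them. The pool has fewer than $n$ observations with probability at most $4/A$. Otherwise the selected observations are independent draws from $q=(\lambda+A\mu)/(m+An)$.

Under the null, $q=q_0$ and the first rule rejects with probability at most $1/A$. If $m>2An$, the first rule rejects with probability at least $1-2/A$. If $m\le2An$, then because the norm is centered,
\[
\|q-q_0\|=\frac{\|\lambda-\mu\|}{m+An}\ge\frac{\|\lambda-\mu\|}{3An}.
\]
The risk thus increases by at most $C/A$, which is below $(1-\eta)/2$ for large $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multinomial}]
Part (i) follows from Theorem \ref{thm:main} and Proposition \ref{prop:reduction}. For the other parts we use
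\begin{equation}\label{eq:poissonize}
\cE(mq_0)\le(m+N)\,E\|\hat q_N-q_0\|\qquad\text{for all }m>0\text{ and }N\ge1 .
\end{equation}
Indeed, the left side is the expected norm of a sum of $\Poisson(m)$ many independent centered vectors $e_J-q_0$ with $J\sim q_0$. Cut the sum into blocks of at most $N$ terms. Each block has expected norm at most $N\,E\|\hat q_N-q_0\|$, and the expected number of blocks is at most $m/N+1$.

For (ii), apply Corollary \ref{cor:sqrt} with $M=n/n_0$. Since $\sigma(\mu)=\sqrt n\sigma_0$, its first two terms are each at most $n\varepsilon$. Since $Mn\ge N$, its third term is at most $2n\varepsilon$ by \eqref{eq:poissonize}. For (iii), combine Theorem \ref{thm:cotype}, Proposition \ref{prop:reduction}, and \eqref{eq:poissonize} with $m=N=n$.
\end{proof}

\subsection{Kernel distances}

\begin{proof}[Proof of Corollary \ref{cor:mmd}]
The centered norm is $(v^\top\bar\kappa v)^{1/2}$, so $b^2=\max_j\bar\kappa_{jj}$. Let $H=(\sum_{j,k}\mu_j\mu_k\bar\kappa_{jk}^2)^{1/2}$. For $a\in\cA(\mu)$ and $K\in\cK(\mu)$,
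\[
E\|Y_a\|^2=\sum_j\bar\kappa_{jj}a_j\mu_j\le b^2,\qquad E\|G_K\|^2=\sum_{j,k}\mu_j\mu_k\bar\kappa_{jk}K_{jk}\le H .
\]
If $H\ge b^2$, then $K=\bar\kappa/H$ lies in $\cK(\mu)$ and gives equality in the second bound. The first and second moments of a Gaussian norm are comparable. So $\psi\asymp b+\sqrt H$.
\end{proof}

\subsection{Wasserstein distance}

\begin{proof}[Proof of Corollary \ref{cor:line}]
A point $x$ splits the categories into those at most $x$ and those above $x$. Let $T_x$ be a part of mass $m(x)$, and let $f_x=\one_{T_x}-m(x)\one$. Then $\|v\|=\int|\langle f_x,v\rangle|\,dx$, where the integral is over an interval of length $D$. Since $|f_x|\le1$ entrywise, $\tail\le D$. Below, $k$ and $l$ range over the indices in $[1,\log_2n]$ whose sets have positive length.

\emph{Upper bound on $\bulk$.} Almost every $x$ outside these sets $I_k$ has $m(x)<1/n$, so $\sum_j\mu_j|f_x(j)|\le2$. Such points contribute at most $2D$. Put $\Sigma=(\sqrt{\mu_i\mu_j}K_{ij})$, $g_x=\sqrt\mu\circ f_x$, and
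\[
\Gamma_k=\frac{2^k}{n\ell_k}\int_{I_k}g_xg_x^\top\,dx .
\]
Since $|\langle g_x,g_y\rangle|\le n\min\{m(x),m(y)\}$, we have $0\le\langle\Gamma_k,\Gamma_l\rangle\le2^{-|k-l|}$. Therefore $\sum_k\langle\Sigma,\Gamma_k\rangle^2\le3\|\Sigma\|_F^2\le3$. By the Cauchy--Schwarz inequality, $I_k$ contributes at most $\sqrt n\,2^{-k/2}\ell_k\langle\Sigma,\Gamma_k\rangle^{1/2}$ to $E\|G_K\|$. H\"older's inequality gives the claimed bound.

\emph{Lower bound on $\bulk$.} By symmetry, and at the cost of a factor $2$, we may keep only the points $x$ for which $T_x$ is the upper part. Let $T_k$ be the smallest of the nested sets $T_x$, $x\in I_k$, and put $t_k=\sum_{j\in T_k}\mu_j$. Then $n2^{-k-1}<t_k\le n2^{-k}$. For $\gamma_k\ge0$ with $\sum_k\gamma_k^2=1$, let
\[
K=\frac14\sum_k\frac{\gamma_k}{t_k}\,\one_{T_k}\one_{T_k}^\top .
\]
Its diagonal is at most $\frac14\sum_k2^{k+1}/n\le1$. Also $\sum_{i,j}\mu_i\mu_jK_{ij}^2\le\frac1{16}\sum_{k,l}\gamma_k\gamma_l2^{1-|k-l|}\le1$. So $K\in\cK(\mu)$. For $x\in I_k$ we have $f_x\ge1/2$ on $T_k$, and hence $\Var\langle f_x,G_K\rangle\ge\gamma_kt_k/16$. Thus $\bulk\gtrsim\sqrt n\sum_k2^{-k/2}\ell_k\sqrt{\gamma_k}$, and it remains to optimize over $\gamma$.
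\end{proof}

The last proof combines Lipschitz truncation, as in \cite{acerbi}, with the scheme of truncating and iterating familiar from proofs of Grothendieck's inequality \cite{pisierGT}.

\begin{proof}[Proof of Theorem \ref{thm:wasserstein}]
Let $V$ be dominated by $(K,a)\in\cK(\mu)\times\cA(\mu)$. Let $Y=G_K+Y_a$ with independent summands. We show that $E\|V\|\le CL_n(E\|Y\|+D)$. Since $D\le2b$, this gives $L\lesssim L_n$. The bounds on $\eM$ then follow from Theorems \ref{thm:upper} and \ref{thm:lower} and Proposition \ref{prop:reduction}.

\emph{Step 1: rounding.} Move each category to a nearest point of a maximal $(D/n)$-separated subset. This changes $\|v\|$ by at most $2\|v\|_1D/n$. We have $E\|V\|_1\le n$ and $E\|Y\|_1\le3n$. It therefore suffices to prove $E\|V\|\le CL_nE\|Y\|$ for the resulting pseudometric $\rho$, whose nonzero values lie in $[D/n,D]$.

\emph{Step 2: an auxiliary norm.} Let $S=\Cov(Y)$, with pseudoinverse $S^+$. On the range of $S$ define the norm
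\[
|u|_*=\max\Big\{(u^\top S^+u)^{1/2},\ \max_j|u_j|/\mu_j\Big\}.
\]
If $\xi$ is a random variable with $|\xi|\le1$, domination implies that $E[\xi V]$ lies in the range of $S$ and $|E[\xi V]|_*\le1$.

Now let $|u|_*\le1$ and $w=S^+u$. The variable $\langle w,Y\rangle$ has variance at most $1$, and $E[\langle w,Y\rangle Y]=u$. For $\mu_j>0$, the equation $u=Sw$ reads
\[
u_j/\mu_j=E[h_j\langle w,G_K\rangle]+a_jw_j .
\]
So $|a_jw_j|\le2$. In other words, increasing one Poisson variable $N_j$ by one changes $\langle w,Y\rangle$ by at most $2$. It follows that $\log Ee^{t\langle w,Y\rangle}\le t^2$ for $|t|\le1/2$, and so
\begin{equation}\label{eq:tail}
P\{|\langle w,Y\rangle|>t\}\le3e^{-t/2}\qquad\text{for all }t>0.
\end{equation}

\emph{Step 3: one round of truncation.} Let $x\mapsto u(x)$ be a map from the categories to the range of $S$ that is $1$-Lipschitz for $\rho$ and $|\cdot|_*$. We construct a random real function $\Phi$ that is $M$-Lipschitz, with $M=CL_n$, such that $x\mapsto u(x)-E[\Phi(x)Y]$ is $\frac12$-Lipschitz.

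Put
\[
f(x)=\langle S^+u(x),Y\rangle,\qquad H(x)=\max_{y:\rho(x,y)>0}\frac{|f(x)-f(y)|}{\rho(x,y)}.
\]
The ball of radius $R$ about $x$ has an $R2^{-i}$-net of size at most $2^{d(i+1)}$ for each $i\ge1$. Take $\{x\}$ as the net of level $0$, and link each net point to a nearest point of the previous net. Let $t\ge1$. By \eqref{eq:tail} and a union bound, with probability at least $1-e^{-t}$, every link at every level $i$ has $f$-increment at most $CR2^{-i}(di+t)$. Summing over $i$ gives $|f(y)-f(x)|\le CR(d+t)$ on the ball. Only $1+\log_2n$ dyadic radii are needed, so
\[
P\{H(x)>C(d+t)\}\le(1+\log_2n)\,e^{-t}.
\]
We may therefore choose $M=CL_n$ such that, for all $x,y$ and with $H_{xy}=\max\{H(x),H(y)\}$,
\begin{equation}\label{eq:bad}
\big\|2(H_{xy}+2)\,\one\{H_{xy}>M-2\}\big\|_{L_2}\le1/6 .
\end{equation}

Define $\Phi(x)=\min\{f(z)+M\rho(x,z):H(z)\le M\}$, and $\Phi=0$ if no $z$ qualifies. This function is $M$-Lipschitz, and it equals $f$ wherever $H\le M$. For $\rho(x,y)>0$ let
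\[
\xi=\frac{(f-\Phi)(x)-(f-\Phi)(y)}{\rho(x,y)}.
\]
Since $E[f(x)Y]=u(x)$, we must show that $v=E[\xi Y]$ satisfies $|v|_*\le1/2$.

For $j$ with $a_j\mu_j>0$, let $\xi^{(j)}$ be the value of $\xi$ after $N_j$ is increased by one. By Step 2, this increase changes $H$ by at most $2$. Hence $|\xi|$ and $|\xi^{(j)}|$ are both bounded by the variable in \eqref{eq:bad}. In particular, $(v^\top S^+v)^{1/2}\le\|\xi\|_{L_2}\le1/6$. By (A2),
\[
|v_j|\le\mu_j\big|E[\xi h_j]\big|+\mu_j\big|E[\xi^{(j)}-\xi]\big|\le\mu_j/2,
\]
where the second term is absent if $a_j\mu_j=0$. This proves the claim.

\emph{Step 4: iteration.} Let $\phi$ be a measurable choice of maximizer in the definition of $\|V\|$, and put $u(x)=E[\phi(x)V]$. By Step 2, $u$ is $1$-Lipschitz. It has mean zero under $q_0$, and $E\|V\|=\sum_xu(x)_x$.

Apply Step 3 to $u$, then to twice the remainder, and so on. Center each random function under $q_0$, which does not affect its increments. The remainders then have mean zero and Lipschitz constants $2^{-i}$, so they tend to zero. Summing the rescaled functions gives a random $2M$-Lipschitz function $\Psi$ with $\langle\Psi,q_0\rangle=0$ and $E[\Psi(x)Y]=u(x)$ for all $x$. Therefore
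\[
E\|V\|=\sum_xE[\Psi(x)Y_x]=E\langle\Psi,Y\rangle\le2M\,E\|Y\| .\qedhere
\]
\end{proof}

\appendix
\section{Auxiliary tools}\label{app}

Let $N$ have independent coordinates $N_j\sim\Poisson(\nu_j)$.

\begin{enumerate}[label=(A\arabic*)]
\item \emph{Poincar\'e inequalities} \cite{bakry,boucheron}. We have $\Var F(N)\le\sum_j\nu_jE(F(N+e_j)-F(N))^2$. An $s$-Lipschitz function of a standard Gaussian vector has variance at most $s^2$. Suppose a vector has independent coordinates, each with a density within a factor $A$ of a translate of $\frac\beta2e^{-\beta|w|}$. Then an $s$-Lipschitz function of it has variance at most $4A^2s^2/\beta^2$.

\item \emph{Poisson integration by parts.} For $F$ of at most polynomial growth,
\[
E[(N_j-\nu_j)F(N)]=\nu_jE[F(N+e_j)-F(N)].
\]

\item \emph{The Maurey--Pisier inequality} \cite[Theorem 2.2]{pisier}. Let $h,\tilde h$ be independent copies of a centered Gaussian vector. If $F$ is Lipschitz and almost surely differentiable at $h$, then
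\[
E\exp\big(F(h)-EF(h)\big)\le E\exp\big(\tfrac\pi2\langle\nabla F(h),\tilde h\rangle\big).
\]

\item \emph{Gebelein's inequality} \cite{gebelein}. Let $h_1,h_2$ be jointly Gaussian with correlation $\varrho$. If $f_1(h_1)$ and $f_2(h_2)$ are centered, then $|E[f_1(h_1)f_2(h_2)]|\le|\varrho|\,\|f_1(h_1)\|_{L_2}\|f_2(h_2)\|_{L_2}$.

\item \emph{A fourth moment bound.} Suppose $\nu_j\ge1$ for all $j$, and let $y=\sum_jf_j(N_j-\nu_j)$ have variance $s^2$. Then $E|y|\ge s/2$ and $P\{y\ge0\}\ge1/16$. Indeed, $Ey^4=3s^4+\sum_jf_j^4\nu_j\le4s^4$, so the first claim follows from H\"older's inequality. The second follows from $E|y|/2=E\max\{y,0\}\le s\,P\{y\ge0\}^{1/2}$.
\end{enumerate}

\end{document}
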